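\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\rank}{\operatorname{rank}}

\title[Homotopy groups of the space of commuting elements]{Homotopy groups of the space of commuting elements in a Lie group}
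\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact simply-connected simple Lie group, and let $\Hom(\Z^m,G)_1$ be the component of the trivial tuple in the space of commuting $m$-tuples in $G$. We determine $\pi_i(\Hom(\Z^m,G)_1)$ for all $G$, all $m$ and all $i$ up to an explicit bound, which is at least $\max\{2,\rank G-2\}$. It is the sum of the groups $\pi_{\min\{i+|J|-1,2i\}}(G)$ over the non-empty subsets $J$ of $\{1,\ldots,m\}$. We also prove that along the classical series these spaces stabilize in homotopy, hence in integral homology. We find the exact connectivity of the stabilization maps, and we show that the stable homology has odd torsion precisely when $m\ge7$. The computation turns the homotopy decomposition of Kishimoto and Takeda into a recursion in $m$ that is read off from the extended Dynkin diagram.
\end{abstract}

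\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. The commuting $m$-tuples in $G$ form a subspace $\Hom(\Z^m,G)$ of $G^m$, and we write $\Hom(\Z^m,G)_1$ for the component of $(1,\ldots,1)$. The subject of this paper is the homotopy type of this component, with no primes inverted.

Once $|W|$ is inverted, much is known. Baird \cite{Ba} showed that the conjugation map $G/T\times T^m\to\Hom(\Z^m,G)_1$ induces an isomorphism
\begin{equation}\label{Baird}
H^*(\Hom(\Z^m,G)_1;\Q)\cong H^*(G/T\times T^m;\Q)^W,
\end{equation}
and likewise in characteristic prime to $|W|$. From this, Ramras and Stafa \cite{RS} deduced rational homological stability along the classical series, and Kishimoto and Takeda \cite{KT1} found the best rational ranges. At the primes dividing $|W|$ the space is harder to understand. Kishimoto and Takeda \cite{KT2} decomposed it as a homotopy colimit over the Weyl alcove, found torsion in its homology near the top degree, and conjectured that every prime dividing $|W|$ occurs as a torsion prime when $m\ge2$. Gritschacher and Hone \cite{GHo} have proved this conjecture.

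The homotopy groups have been computed in the following cases. G\'omez, Pettet and Souto \cite{GPS} proved that the fundamental group is $\pi_1(G)^m$. Adem, G\'omez and Gritschacher \cite{AGG1} computed $\pi_2$ when $m=2$, and for all $m$ when $G=SU(n),Sp(n)$. The case $m=2$ can also be approached by the Yang--Mills theory of Atiyah and Bott \cite{AB}. For the infinite unitary and orthogonal groups the answer comes from connective $K$-theory, by work of Segal \cite{Se}, Lawson \cite{La}, and Gritschacher and Hausmann \cite{GHa}. A theorem of D\u{a}d\u{a}rlat and N\'emethi \cite{DN} on homomorphisms of $C^*$-algebras transfers the unitary answer to $U(n)$ in degrees below $2\lfloor n/3\rfloor$. For $m\ge3$, these results do not give even $\pi_2$ when $G$ is exceptional or is $Spin(n)$ with $n\ge7$.

\subsection{Results}

Table \ref{ranges} assigns a number $d(G)$ to every compact simply-connected simple Lie group $G$, and a number $c(m,G)$ to the classical ones. We use the formula for $c(m,Spin(n))$ for all $n\ge3$.

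\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{}\label{ranges}
\begin{tabular}{llll}
\hline
$G$&Rank&$d(G)$&$c(m,G)$\\\hline
$SU(n)$, $n\ge3$&$n-1$&$n-1$&$\max\{2n+1-m,\,n\}$\\
$Sp(n)$, $n\ge1$&$n$&$2n$&$2n+1$\\
$Spin(n)$, $n\ge7$&$\lfloor n/2\rfloor$&$\lfloor n/2\rfloor-1$&$\max\{n-m,\,\lfloor n/2\rfloor\}$\\
$G_2$&$2$&$2$&\\
$F_4$&$4$&$3$&\\
$E_6$&$6$&$4$&\\
$E_7$&$7$&$5$&\\
$E_8$&$8$&$7$&\\\hline
\end{tabular}
\end{table}

Our main result is a single formula for all types and all $m$.

\begin{theorem}\label{main}
Let $G$ be a compact simply-connected simple Lie group. For all $m\ge1$ and $1\le i\le d(G)$,
\begin{equation}\label{formula}
\pi_i(\Hom(\Z^m,G)_1)\cong\bigoplus_{k=1}^m\pi_{\min\{i+k-1,\,2i\}}(G)^{\oplus\binom mk}.
\end{equation}
If $G$ is classical, this holds for all $1\le i<c(m,G)$.
\end{theorem}

All groups on the right are known. For instance, for $G=Spin(n)$ with $n\ge10$, the fourth homotopy group is the sum of $\binom m4$ copies of $\Z$ and $\sum_{k\ge5}\binom mk$ copies of $\Z/2$. The higher homotopy groups for an arbitrary compact connected group are sums over its simple factors (Lemma \ref{basic}). As $d(G)\ge2$ always, we obtain $\pi_2$ in full generality.

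\begin{corollary}\label{pi2}
For every compact connected Lie group $G$,
\[
\pi_2(\Hom(\Z^m,G)_1)\cong\pi_3(G)^{\oplus\binom m2}\oplus\pi_4(G)^{\oplus\left(2^m-1-m-\binom m2\right)}.
\]
\end{corollary}

For exceptional groups we also obtain the integral homology through degree $d(G)$. A map is called \emph{$c$-connected} if it is bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$.

\begin{corollary}\label{EM}
If $G$ is simply-connected and exceptional, there is a $(d(G)+1)$-connected map
\[
\Hom(\Z^m,G)_1\to K(\Z,2)^{\binom m2}\times K(\Z,3)^m.
\]
\end{corollary}

The second result, which is used in the proof of the first, is stability with integer coefficients in the exact range.

\begin{theorem}\label{main stability}
Let $G_n$ be $SU(n)$ with $n\ge2$, $Sp(n)$ with $n\ge1$, or $Spin(n)$ with $n\ge3$, and let $c=c(m,G_n)$ be given by the formula for its series in Table \ref{ranges}. Then for $m\ge1$ the inclusion
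\[
\Hom(\Z^m,G_n)_1\to\Hom(\Z^m,G_{n+1})_1
\]
is $c$-connected, and for $m\ge2$ it is not $(c+1)$-connected. The same holds with $U(n)$ and $SO(n)$ in place of $SU(n)$ and $Spin(n)$.
\end{theorem}

In particular, the integral homology stabilizes in a range that does not depend on $m$. For the odd orthogonal groups and large $m$, the integral range is only about half of the rational one (Remark \ref{odd orthogonal}). We can now say whether the torsion primes found in \cite{KT2,GHo} occur in the stable range.

\begin{theorem}\label{main torsion}
Let $G$ be a classical group in Table \ref{ranges}. Let $p$ be a prime, which is odd unless $G=SU(n)$.
\begin{enumerate}
\item If $m\le6$, then $H_i(\Hom(\Z^m,G)_1)$ has no $p$-torsion for $i<c(m,G)$.
\item There is an integer $i$, depending only on $p$, such that $H_i(\Hom(\Z^m,G)_1)$ has $p$-torsion whenever $m\ge7$ and $i<c(m,G)$.
\end{enumerate}
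\end{theorem}

By \cite{Be,BS}, these statements remain true if $G$ is replaced by its complexification, and if $\Z^m$ is replaced by a finitely generated nilpotent group with first Betti number $m$.

\subsection{Summary of computation}

The homotopy groups of $\Hom(\Z^m,G)_1$ split into those of certain spaces $F_k(G)$, $1\le k\le m$, and we compute these in three steps.

The first step proves stability. We stratify the space of commuting tuples with a fixed vector, and show that the strata have no compactly supported cohomology in low degrees.

The second step starts from the decomposition of \cite{KT2}, which builds the commuting $(m+1)$-tuples in $G$ out of the commuting $m$-tuples in the centralizers attached to the faces of the alcove. We arrange it as a cube indexed by the subsets of the extended Dynkin diagram, and we prove that each $s$-dimensional face is $(2s-1)$-cocartesian. This is just enough for the higher Blakers--Massey theorem to give exact sequences of homotopy groups.

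The third step removes from the cube all directions except those of the leaves of the diagram. What remains expresses $F_{k+1}(G)$ through $F_k$ of a few large subgroups. For the classical groups this is an analogue of the isomorphisms in Bott's proof of periodicity \cite{Bo}. For the exceptional groups it reduces the problem to the first step.

\section{Cross effects}

This section defines the spaces $F_k$ and a map comparing them with iterated loop spaces. Let $H$ be a compact connected Lie group with Lie algebra $\h$, and put $X_m(H)=\Hom(\Z^m,H)_1$. By the \emph{simple factors} of $H$ we mean the simply-connected groups corresponding to the simple ideals of $\h$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A tuple belongs to $X_m(H)$ if and only if it lies in a maximal torus.
\item The inclusion $X_m(H)\to H^m$ is an isomorphism on $\pi_1$.
\item A finite connected covering $\widehat H\to H$ induces a finite regular covering $X_m(\widehat H)\to X_m(H)$. For $i\ge2$, the group $\pi_iX_m(H)$ is the sum of the groups $\pi_iX_m(H_j)$ over the simple factors $H_j$ of $H$.
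\item If $\rho\in X_m(H)$ fixes $\xi\in\h$, then $\rho\in X_m(H_\xi)$, where $H_\xi$ is the stabilizer of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) see \cite{Ba} or \cite[Section 2]{AGG1}, and (2) is the main theorem of \cite{GPS}. By (1), $X_m(\widehat H)$ is the preimage of $X_m(H)$ in $\widehat H^m$ (compare \cite[Lemma 2.2]{Gol}). Taking for $\widehat H$ the product of a torus and the $H_j$, we get (3).

For (4), let $C$ be the identity component of the centralizer of $\rho$. By (1), the entries of $\rho$ belong to $C$. They are central in $C$, so they lie in every maximal torus of $C$. One of these tori has $\xi$ in its Lie algebra, and it is contained in $H_\xi$.
\end{proof}

Let $U$ be an $H$-space with connected stabilizers $H_u$. Define
\[
Y_m(U)=\{(\rho,u)\in H^m\times U\mid\rho\in X_m(H_u)\}\quad\text{and}\quad B_m(U)=Y_m(U)_{hH},
\]
where the homotopy orbit space is the classifying space of the action groupoid. These constructions are functorial in $U$ and preserve $H$-homotopies. Sending $a\in\Z^m$ and an arrow $g$ starting at $(\rho,u)$ to the arrow $g\rho(a)\colon u\to gu$ defines a functor. Its adjoint on classifying spaces is a natural map
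\[
\Theta\colon B_m(U)\to\Map(B\Z^m,U_{hH}).
\]
For $m=1$ and $U$ a point, this is the standard weak equivalence between $H_{hH}$ and the free loop space of $BH$.

For $J\subset\{1,\ldots,k\}$, let $B_J(U)$ be the copy of $B_{|J|}(U)$ in which tuples are indexed by $J$. Forgetting entries makes these spaces into a $k$-cube, and inserting the entry $1$ gives compatible sections of its maps. A point $u_0\in U$ gives the base points $(1,u_0)$. Let $E_k(U)$ be the total homotopy fiber of this cube. The total fiber of the cube $\Map(B\Z^J,U_{hH})$ is $\Omega^kU_{hH}$, and $E_0(U)=U_{hH}$, so we get a natural map
\[
\Theta\colon E_k(U)\to\Omega^kE_0(U).
\]
When $U$ is a point we write $F_k(H)$ for $E_k(U)$, and we denote the map induced by $\Theta$ by
\[
\theta\colon\pi_iF_k(H)\to\pi_{i+k}(BH)\cong\pi_{i+k-1}(H).
\]
For a closed connected subgroup $Z$ of $H$ we have $Y_m(H/Z)=H\times_ZX_m(Z)$. Hence $E_k(H/Z)\simeq F_k(Z)$, naturally in $Z$ and compatibly with $\Theta$.

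\begin{lemma}\label{cross effect}
\begin{enumerate}
\item We have $F_0(H)=BH$ and $F_1(H)\simeq H$. For $i\ge1$ there is an isomorphism, natural in $H$,
\[
\pi_iX_m(H)\cong\bigoplus_{k=1}^m\pi_iF_k(H)^{\oplus\binom mk}.
\]
\item For $k\ge2$, the space $F_k(H)$ is simply-connected and is naturally weakly equivalent to the product of the $F_k(H_j)$ over the simple factors $H_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking fibers over $BH$ shows that, for $k\ge1$, $F_k(H)$ is the total fiber of the cube $X_J(H)$. Because of the sections, $\pi_iF_k(H)$ is the intersection of the kernels of the $k$ maps $\pi_iX_k(H)\to\pi_iX_{k-1}(H)$. Replacing one entry by $1$ defines $m$ commuting idempotents of the abelian group $\pi_iX_m(H)$, and (1) is the resulting decomposition. Statement (2) follows from Lemma \ref{basic} (2) and (3).
\end{proof}

\section{Cohomology with compact supports}

This section sets up the method by which we estimate connectivity. Let $Y$ be homeomorphic to a locally closed semi-algebraic set, so that it is locally compact and locally contractible. We call $Y$ \emph{$t$-thick} if $H^i_c(Y;M)=0$ for all $i<t$ and all local systems $M$ of abelian groups on $Y$. Every $Y$ is $0$-thick, and $\R^t$ is $t$-thick.

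\begin{lemma}\label{thick}
\begin{enumerate}
\item If $Y$ has a finite filtration by closed subsets with $t$-thick successive differences, then $Y$ is $t$-thick.
\item A fiber bundle with $s$-thick base and $t$-thick fiber has $(s+t)$-thick total space.
\item If a finite regular covering space of $Y$ is $t$-thick, then so is $Y$.
\item If $(D,D')$ is a compact semi-algebraic pair and $D-D'$ is $t$-thick, then $H^i(D,D';M)=0$ for all $i<t$ and all local systems $M$ on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the exact sequence of a closed subset for (1). For (2), use the Leray spectral sequence with compact supports of the projection $f$, noting that the sheaves $R^qf_!M$ are locally constant. For (3), use the spectral sequence $H^p(N;H^q_c(\widehat Y;M))\Rightarrow H_c^{p+q}(Y;M)$ of a covering $\widehat Y$ with group $N$. Finally, $H^i(D,D';M)\cong H^i_c(D-D';M)$.
\end{proof}

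\begin{lemma}\label{Whitehead}
Let $X'\subset X$ be connected spaces of CW homotopy type such that $\pi_1X'\to\pi_1X$ is bijective. If $H^i(X,X';M)=0$ for all $i<t$ and all local systems $M$, then $X'\to X$ is $(t-1)$-connected.
\end{lemma}

\begin{proof}
Suppose that the first non-zero relative homology group $M$ of the universal covers lies in degree $j$. Then $H^j(X,X';M)\cong\Hom_{\pi_1X}(M,M)\ne0$, so $j\ge t$. Now apply the relative Hurewicz theorem.
\end{proof}

Let $C_k(\h)$ be the space of commuting $k$-tuples in the Lie algebra $\h$.

\begin{lemma}\label{Lie algebra}
If $H$ has rank $r$ and $k\ge2$, then $C_k(\h)$ is $2r$-thick.
\end{lemma}

\begin{proof}
Stratify $C_k(\h)$ by the open face $\sigma$ of the closed Weyl chamber that meets the orbit of the first entry. If $\sigma\cong\R^j$, then the points of $\sigma$ have a common connected stabilizer $L$ of rank $r$, whose center has dimension $j$. The stratum is
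\[
\sigma\times(H\times_LC_{k-1}(\mathfrak l)).
\]
For $k=2$ this is $2r$-thick, because $j+\dim\mathfrak l\ge2j+3(r-j)\ge2r$. For $k>2$ it is $2r$-thick by induction on $k$. We conclude by Lemma \ref{thick}.
\end{proof}

\section{Stability}

This section proves the connectivity statement in Theorem \ref{main stability}. Its sharpness is proved in Section \ref{negative}. The use of the Cayley transform below goes back to Miller \cite{Mil}, and it was applied to commuting unitary matrices in \cite{AGG2}.

\begin{theorem}\label{stability}
In the notation of Theorem \ref{main stability}, the map $X_m(G_n)\to X_m(G_{n+1})$ is $c$-connected.
\end{theorem}

\begin{proof}
By Lemma \ref{basic} (2) and (3), it suffices to treat $G_n=SO(n),U(n),Sp(n)$. Accordingly let $\F=\R,\C,\HH$. Put
\[
P=\{(\rho,v)\in X_m(G_{n+1})\times\F^{n+1}\mid\rho\text{ fixes }v\},
\]
and let $D$ and $D'$ be the subsets given by $|v|\le1$ and $|v|=1$. Then $D\simeq X_m(G_{n+1})$ and $D-D'\cong P$.

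For $\F=\C,\HH$, every commuting tuple lies in a maximal torus. A commuting tuple of real orthogonal matrices lies in a maximal torus if and only if every non-trivial character $\Z^m\to\{\pm1\}$ occurs in it with even multiplicity. These conditions are unaffected by removing a trivial summand, and so
\[
D'\cong G_{n+1}\times_{G_n}X_m(G_n).
\]
This is a bundle over a sphere of dimension $n$, $2n+1$ or $4n+3$. In each case the dimension is at least $\max\{3,c+1\}$. Hence $X_m(G_n)\to D'$ is $c$-connected and is an isomorphism on $\pi_1$. By Lemma \ref{basic} (2), $D'\to D$ is also an isomorphism on $\pi_1$. By Lemmas \ref{thick} (4) and \ref{Whitehead}, it remains to show that $P$ is $(c+1)$-thick.

For $\rho=(g_1,\ldots,g_m)$ and $J\subset\{1,\ldots,m\}$, let
\[
V_J=\bigcap_{j\in J}\ker(g_j-1)^\perp\cap\bigcap_{j\notin J}\ker(g_j-1).
\]
Then $\F^{n+1}$ is the orthogonal sum of the invariant subspaces $V_J$. The functions $\dim\bigcap_{j\in J}\ker(g_j-1)$ are upper semicontinuous, and they determine the numbers $\dim V_J$. So $P$ has a finite filtration by closed subsets such that on each successive difference all $\dim V_J$ take prescribed values. Such a stratum maps continuously and equivariantly to the homogeneous space of orthogonal decompositions with these dimensions, and is therefore a fiber bundle over it.

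We identify the fiber. If $\F=\R$, the only real character that can occur in $V_J$ is the one taking the value $-1$ exactly on $J$. Thus $\rho$ lies in a maximal torus if and only if $\dim V_J$ is even for all $J\ne\emptyset$, a condition that depends only on the stratum. The Cayley transform $g\mapsto(g+1)(g-1)^{-1}$ is a homeomorphism from the isometries of $V_J$ without non-zero fixed vectors onto the Lie algebra $\h_J$ of skew-adjoint maps of $V_J$. Two isometries commute if and only if their transforms do. Hence the fiber is
\[
V_\emptyset\times\prod_{J\ne\emptyset}C_{|J|}(\h_J).
\]
Let $a_J=\rank\h_J$ and $a=\sum_{J\ne\emptyset}a_J$. For $|J|\ge2$ the factor $C_{|J|}(\h_J)$ is $2a_J$-thick by Lemma \ref{Lie algebra}. For $|J|=1$ it is the vector space $\h_J$, whose dimension is at least $2a_J$, except that it is $2a_J-1$ for $\mathfrak u(1)$ and $\mathfrak{so}(2)$. This exception occurs at most $\min\{m,a\}$ times. So the stratum is $t$-thick with
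\[
t=\begin{cases}
(n+1-2a)+2a-\min\{m,a\}&\F=\R\\
2(n+1-a)+2a-\min\{m,a\}&\F=\C\\
4(n+1-a)+2a&\F=\HH.
\end{cases}
\]
We have $a\le\lfloor(n+1)/2\rfloor$ in the first case and $a\le n+1$ in the others, so $t\ge c+1$.
\end{proof}

By Lemma \ref{cross effect} we get:

\begin{corollary}\label{stability F}
For $k\ge1$, the map $F_k(G_n)\to F_k(G_{n+1})$ is $c(k,G_n)$-connected. In particular it is $n$-connected for $G_n=SU(n)$ and $\lfloor n/2\rfloor$-connected for $G_n=Spin(n)$.
\end{corollary}

\section{Homotopy decomposition}

This section arranges the decomposition of \cite[Section 3]{KT2} as a cube of open subsets and estimates the connectivity of its faces. From now on, $G$ is simply-connected and simple of rank $r$.

Let $\alpha_1,\ldots,\alpha_r$ be the simple roots, let $-\alpha_0$ be the highest root, and let $\Gamma=\{0,\ldots,r\}$ be the extended Dynkin diagram. We identify a subset of $\Gamma$ with the subdiagram it spans, and we omit the braces around singletons. Normalize $\exp\colon\mathfrak t\to T$ so that its kernel is the coroot lattice $Q$. The alcove $\Delta$, given by $\alpha_0\ge-1$ and $\alpha_1,\ldots,\alpha_r\ge0$, is a simplex with one facet for each vertex of $\Gamma$. It parametrizes the conjugacy classes, and so there is a quotient map $\pi\colon G\to\Delta$.

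For $I\subsetneq\Gamma$, let $\sigma_I$ be the open face lying on exactly the facets in $I$. The centralizer of $\exp x$ for $x\in\sigma_I$ is the connected group $Z_I\supset T$ with simple roots $\alpha_v$, $v\in I$. Its Dynkin diagram is $I$, and its center has dimension $\dim\sigma_I=r-|I|$. We have $\pi_1(Z_I)=Q/Q_I$, where $Q_I$ is spanned by the coroots of the $\alpha_v$, $v\in I$. The maximal tori of the centralizer of $g\in G$ are the maximal tori of $G$ containing $g$. So, for the conjugation action of $G$ on itself,
\begin{equation}\label{shift}
Y_m(G)=X_{m+1}(G).
\end{equation}

For a compact connected Lie group $H$, put
\[
N_m(H)=\{(\rho,\xi)\in X_m(H)\times[\h,\h]\mid\rho\text{ fixes }\xi\}.
\]

\begin{lemma}\label{slice thick}
If $[\h,\h]$ has rank $s$, then $N_m(H)$ is $2s$-thick, and $N_0(H)$ is $3s$-thick.
\end{lemma}

\begin{proof}
The space $N_0(H)=[\h,\h]$ has dimension at least $3s$. We proceed by induction on $m$. By Lemma \ref{basic} (3) and Lemma \ref{thick} (2), (3), we may assume that $H$ is simply-connected and simple. Stratify $N_m(H)$ by the open face $\sigma_I$ of the alcove containing the class of the last entry of $\rho$. Let $j=\dim\sigma_I$. Since $\z_I=\R^j\oplus[\z_I,\z_I]$ and $Z_I$ acts trivially on $\R^j$, the stratum is
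\[
\sigma_I\times\R^j\times(H\times_{Z_I}N_{m-1}(Z_I)).
\]
As $[\z_I,\z_I]$ has rank $s-j$, the stratum is $(2j+2(s-j))$-thick.
\end{proof}

For $I\subset\Gamma$, let $\Delta_I$ be obtained from $\Delta$ by removing the facets not in $I$, and let $U_I=\pi^{-1}(\Delta_I)$. These are invariant open subsets of $G$, with $U_I\cap U_J=U_{I\cap J}$ and $U_\Gamma=G$. The $U_I$ with $I\ne\Gamma$ cover $G$. We base all of them at one point of $\exp\sigma_\emptyset$.

Let $I\ne\Gamma$, and let $C_I\cong[0,\infty)^I$ be the closed Weyl chamber of $[\z_I,\z_I]$. Rescaling barycentric coordinates so that those outside $I$ have sum $1$ gives a homeomorphism $\Delta_I\cong\sigma_I\times C_I$. It matches the facet $v$ with the wall $\alpha_v=0$ for each $v\in I$. Therefore
\begin{equation}\label{slice}
U_I\cong\sigma_I\times(G\times_{Z_I}[\z_I,\z_I])
\end{equation}
as $G$-spaces, both sides being the same quotient of $G\times\Delta_I$. The projection $U_I\to G/Z_I$, $g(\exp x)g^{-1}\mapsto gZ_I$, is thus a $G$-homotopy equivalence, and it is natural in $I$. We obtain natural weak equivalences
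\begin{equation}\label{vertices}
E_k(U_I)\simeq F_k(Z_I)\qquad(I\ne\Gamma).
\end{equation}

A cube of spaces is \emph{$t$-cocartesian} if the map to its last vertex from the homotopy colimit of the other vertices is $t$-connected. Dually, it is \emph{$t$-cartesian} if the map from its first vertex to the homotopy limit of the others is $t$-connected.

\begin{proposition}\label{cocartesian}
For $s\ge1$, each $s$-dimensional face of the cube $I\mapsto B_m(U_I)$ is $(2s-1)$-cocartesian. For $m=0$ it is $(3s-1)$-cocartesian.
\end{proposition}

\begin{proof}
Write $Y_I=Y_m(U_I)$. By \eqref{shift} these are open subsets of $X_{m+1}(G)$. A face is given by disjoint subsets $A,S\subset\Gamma$ with $|S|=s$, and consists of the $I$ with $A\subset I\subset A\cup S$. Homotopy orbits preserve homotopy colimits and connectivity, so we have to estimate the connectivity of the inclusion
\[
Y'=\bigcup_{v\in S}Y_{(A\cup S)-v}\to Y_{A\cup S}.
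\]

For $I\ne\Gamma$, \eqref{slice} and Lemma \ref{basic} (4) give
\[
Y_I\cong\sigma_I\times(G\times_{Z_I}N_m(Z_I))\simeq G\times_{Z_I}X_m(Z_I).
\]
The last space is a bundle with a section over the simply-connected space $G/Z_I$. By Lemma \ref{basic} (2), $Y_I$ is connected and $\pi_1Y_I=(Q/Q_I)^m$, compatibly with inclusions. This also holds for $I=\Gamma$ with $Q_\Gamma=Q$, and it settles the case $s=1$, $m\ge1$. In the remaining cases the van Kampen theorem shows that $\pi_1Y'\to\pi_1Y_{A\cup S}$ is bijective.

Let $P_I\subset Y_I$ be the part lying over $\sigma_I$. The complement of $Y'$ in $Y_{A\cup S}$ is the union of the $P_I$ with $S\subset I\subset A\cup S$ and $I\ne\Gamma$. Add these to $Y'$ one at a time, in order of increasing $|I|$. Each step replaces an open set $O$ by $O\cup Y_I$, where $O\cap Y_I=Y_I-P_I$. By excision,
\[
H^*(O\cup Y_I,O;M)\cong H^*(Y_I,Y_I-P_I;M)
\]
for every local system $M$. The pair on the right is homotopy equivalent to the pair of subsets of $G\times_{Z_I}N_m(Z_I)$ given by $|\xi|\le1$ and $|\xi|=1$. By Lemmas \ref{thick} and \ref{slice thick}, its cohomology vanishes below degree $2|I|$, and below degree $3|I|$ if $m=0$. Since $|I|\ge s$, Lemma \ref{Whitehead} completes the proof.
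\end{proof}

We use the higher Blakers--Massey theorem and its dual in the following form \cite[Theorems 2.5 and 2.6]{Goo}.

\begin{theorem}\label{BM}
Let $\mathcal X$ be an $s$-cube of spaces with $s\ge1$, and let $\kappa$ be a non-decreasing function. Let $\mu$ be the minimum of $\kappa(t_1)+\cdots+\kappa(t_l)$ over all partitions $s=t_1+\cdots+t_l$.
\begin{enumerate}
\item If every face of each dimension $t\ge1$ is $\kappa(t)$-cocartesian, then $\mathcal X$ is $(1-s+\mu)$-cartesian.
\item If every face of each dimension $t\ge1$ is $\kappa(t)$-cartesian, then $\mathcal X$ is $(s-1+\mu)$-cocartesian.
\end{enumerate}
\end{theorem}

For disjoint $A,S\subset\Gamma$, let $\Phi_k(A,S)$ be the total fiber of the cube of the spaces $E_k(U_I)$ with $A\subset I\subset A\cup S$.

\begin{corollary}\label{connected}
The space $\Phi_k(A,S)$ is path-connected.
\end{corollary}

\begin{proof}
By Proposition \ref{cocartesian} and Theorem \ref{BM} (1) with $\kappa(t)=2t-1$, every face of positive dimension of the cube $I\mapsto B_J(U_I)$ is $1$-cartesian. So its total fiber is connected, and so are the vertices. Interchanging total fibers, we see that $\Phi_k(A,S)$ is the total fiber of a $k$-cube of connected spaces with compatible sections. The fiber of a map of connected spaces with a based section is connected, and we apply this $k$ times.
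\end{proof}

The next statement starts our induction. It is of the kind supplied by Yang--Mills theory on the torus \cite{AB}, but the cube gives a short direct proof.

\begin{proposition}\label{pairs}
The map $\theta\colon\pi_iF_2(G)\to\pi_{i+1}(G)$ is bijective for $1\le i\le2r$.
\end{proposition}

\begin{proof}
By Proposition \ref{cocartesian} and Theorem \ref{BM} (1) with $\kappa(t)=3t-1$, each $s$-face of the cube $B_0(U_I)$ is $(s+1)$-cartesian. So each $s$-face of the cube $\Map(B\Z,B_0(U_I))$ is $s$-cartesian. By Theorem \ref{BM} (2), this $(r+1)$-cube is $(2r+1)$-cocartesian. The cube $B_1(U_I)$ is a homotopy colimit diagram, since it comes from an open cover. The map $\Theta\colon B_1(U_I)\to\Map(B\Z,B_0(U_I))$ is a weak equivalence for $I\ne\Gamma$, because $U_I\simeq G/Z_I$. Hence it is $(2r+1)$-connected for $I=\Gamma$, where it is identified with
\[
\Theta\colon X_2(G)_{hG}\to\Map(B\Z^2,BG).
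\]
The map $\theta$ is a direct summand of the map this induces on $\pi_i$.
\end{proof}

\section{The groups $h^k_i(A,S)$}

This section relates $F_{k+1}(G)$ to the spaces $F_k(Z_I)$ for large $I$. Define
\[
h^k_i(A,S)=\begin{cases}\pi_{i-|S|}\Phi_k(A,S)&i>|S|\\0&i\le|S|.\end{cases}
\]
For $v\notin A\cup S$ there is a fiber sequence $\Phi_k(A,S\cup v)\to\Phi_k(A,S)\to\Phi_k(A\cup v,S)$. By Corollary \ref{connected} it gives a sequence of groups
\begin{equation}\label{LES}
\cdots\to h^k_i(A,S)\to h^k_i(A\cup v,S)\to h^k_i(A,S\cup v)\to h^k_{i-1}(A,S)\to\cdots
\end{equation}
which is exact for \emph{all} integers $i$. The map $\Theta$ induces homomorphisms $h^k_i(A,S)\to h^0_{i+k}(A,S)$ compatible with these sequences.

For $S\subset\Gamma-0$, put $R^k_i(S)=h^k_i(\Gamma-S-0,\,0)$. By \eqref{vertices},
\begin{equation}\label{R}
R^k_i(S)\cong\pi_i(F_k(Z_{\Gamma-S}),F_k(Z_{\Gamma-S-0}))\qquad(S\ne\emptyset).
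\end{equation}

\begin{lemma}\label{last vertex}
There are isomorphisms $R_i^k(\emptyset)\cong\pi_iF_{k+1}(G)$. Under them, the map $R^k_i(\emptyset)\to R^0_{i+k}(\emptyset)$ induced by $\Theta$ is $\theta\colon\pi_iF_{k+1}(G)\to\pi_{i+k}(G)$, up to sign.
\end{lemma}

\begin{proof}
Move the base point to $1\in G$ along a path in $U_{\Gamma-0}$. By \eqref{shift}, the map $E_k(U_\Gamma)\to F_k(G)$ induced by collapsing $U_\Gamma$ to a point has fiber $F_{k+1}(G)$. Its restriction to $E_k(U_{\Gamma-0})$ is a weak equivalence, as $Z_{\Gamma-0}=G$. This gives the isomorphisms. The second statement holds because the composite
\[
X_{k+1}(G)_{hG}=B_k(U_\Gamma)\xrightarrow{\Theta}\Map(B\Z^k,G_{hG})\xrightarrow{\simeq}\Map(B\Z^{k+1},BG)
\]
is the map $\Theta$ for a point.
\end{proof}

\begin{lemma}\label{two directions}
Let $a,b\in S$ be distinct. Suppose that $h^k_i(A\cup C,a)\to h^k_i(A\cup C\cup b,a)$ is bijective for all $i\le q$ and all $C\subset S-\{a,b\}$. Then $h^k_i(A,S)=0$ for $i\le q$.
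\end{lemma}

\begin{proof}
By \eqref{LES}, $h^k_i(A\cup C,\{a,b\})=0$ for all $C$ and $i\le q$. Add the other elements of $S$ one at a time, using \eqref{LES} again.
\end{proof}

\begin{lemma}\label{disconnected}
Let $k=0$ or $k\ge2$. If $A\cup S\ne\Gamma$ and $S$ meets two components of the diagram $A\cup S$, then $h^k_i(A,S)=0$ for all $i$.
\end{lemma}

\begin{proof}
Let $a\in I\ne\Gamma$. The fiber of $F_k(Z_{I-a})\to F_k(Z_I)$ depends, naturally, only on the component of $a$ in $I$. For $k=0$ this holds because the fiber is the flag manifold $Z_I/Z_{I-a}$, and for $k\ge2$ it follows from Lemma \ref{cross effect} (2). Now apply Lemma \ref{two directions} to two vertices $a,b\in S$ in different components of $A\cup S$.
\end{proof}

If $G$ is not of type $A$, then $\Gamma$ is a tree, multiple edges being counted once, and $0$ is one of its leaves.

\begin{theorem}\label{recursion}
Suppose that $G$ is not of type $A$, and let $\Lambda$ be the set of leaves of $\Gamma$. Let $k=0$ or $k\ge2$, and let $i\le r+1$. Then $h_i^k(\Gamma-\Lambda,\Lambda)=0$. Moreover, suppose that either
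\begin{enumerate}
\item $\Lambda=\{0,a\}$, or
\item $\Lambda=\{0,a,b\}$ and $R^k_i(b)=R^k_{i-1}(\{a,b\})=0$.
\end{enumerate}
Then $R^k_i(a)\to\pi_iF_{k+1}(G)$ is surjective and $R^k_{i-1}(a)\to\pi_{i-1}F_{k+1}(G)$ is injective.
\end{theorem}

\begin{proof}
Let $\Lambda\subset S\subsetneq\Gamma$ and $v\notin S$. Then $\Gamma-v$ is disconnected, and each of its components contains a leaf of $\Gamma$. So $h^k_*(\Gamma-S-v,S)=0$ by Lemma \ref{disconnected}, and \eqref{LES} gives
\[
h^k_i(\Gamma-S,S)\cong h^k_i(\Gamma-S-v,S\cup v).
\]
Repeating this, we get $h^k_i(\Gamma-\Lambda,\Lambda)\cong h^k_i(\emptyset,\Gamma)$, which is zero for $i\le|\Gamma|=r+1$.

By \eqref{LES} and Lemma \ref{last vertex}, the second assertion is equivalent to the vanishing of $h^k_i(\Gamma-\{0,a\},\{0,a\})$. In case (1) this has just been proved. In case (2) the first assertion shows that this group is a quotient of $h^k_i(\Gamma-\Lambda,\{0,a\})$, which lies between $R^k_i(b)$ and $R^k_{i-1}(\{a,b\})$ in \eqref{LES}.
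\end{proof}

\section{Computation of homotopy groups}

This section proves Theorem \ref{main}. For $K=SU,Sp,Spin$, let $X_m(K)$ be the union of the spaces $X_m(G_n)$ along the series, and let $F_k(K)$, $k\ge1$, be the total fiber of the cube $X_J(K)$. By Corollary \ref{stability F}, $\pi_iF_k(G_n)\cong\pi_iF_k(K)$ for $i<c(k,G_n)$.

\subsection{Type $A$}

Here $\Gamma$ is a cycle, and the following lemma replaces Theorem \ref{recursion}.

\begin{lemma}\label{type A}
Let $k=0$ or $k\ge2$, let $s>q\ge1$, and let $G=SU(ls)$. If $l$ is large enough, then $R^k_i(l)\to R_i^k(\emptyset)$ is bijective for $i<q$.
\end{lemma}

\begin{proof}
Number the vertices of $\Gamma$ cyclically, and let $S_0=\{0,l,\ldots,(s-1)l\}$. We show by descending induction on $S$, where $\{0,l\}\subset S\subset S_0$, that $h^k_i(\Gamma-S,S)=0$ for $i\le q$. The case $S=\{0,l\}$ implies the lemma, and the case $S=S_0$ holds by definition. Let $v\in S_0-S$. By \eqref{LES} it suffices to show that $h^k_i(\Gamma-S-v,S)=0$ for $i\le q$. By Lemma \ref{two directions}, it is enough that
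\begin{equation}\label{merge}
h^k_i(A,0)\to h_i^k(A\cup l,0)
\end{equation}
be bijective for $i\le q$ whenever $\Gamma-S_0\subset A\subset\Gamma-\{0,l,v\}$.

For such $A$, the group $Z_A$ is block diagonal with at least three blocks, each of size at least $l$. Order the blocks so that adding $0$ merges the first two and adding $l$ merges the second and the third, and let $n_1,n_2,n_3$ be their sizes. For $k=0$, \eqref{merge} is the map induced on $\pi_{i-1}$ by the inclusion of Grassmannians $\mathrm{Gr}_{n_1}(\C^{n_1+n_2})\to\mathrm{Gr}_{n_1}(\C^{n_1+n_2+n_3})$, so it is bijective for large $l$. Let $k\ge2$ and let $l$ be large. In degrees $j\le q$, each block contributes a summand $\pi_jF_k(SU)$ to $\pi_jF_k(Z_A)$, and merging two blocks adds the two summands. Hence both sides of \eqref{merge} are the kernel of the addition $\pi_{i-1}F_k(SU)^{\oplus2}\to\pi_{i-1}F_k(SU)$. Projection to the summand of the first block identifies both with $\pi_{i-1}F_k(SU)$, and \eqref{merge} commutes with this projection.
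\end{proof}

\subsection{Types $B$ and $C$}

Let $G=Sp(n)$ or $Spin(2n+1)$ with $n\ge3$, and let $a\ne0$ be the leaf of $\Gamma$ attached by a double edge.

\begin{lemma}\label{type BC}
Fix $k$ and $i$, with either $k\ge2$, or $k=0$ and $i\ge4$. If $n$ is large enough, then $R^k_i(a)\to R^k_i(\emptyset)$ is bijective.
\end{lemma}

\begin{proof}
For $Sp(n)$ the leaves are $0$ and $a$, so Theorem \ref{recursion} (1) applies. For $Spin(2n+1)$ there is a third leaf $b$. By \eqref{R}, the groups $R^k_*(b)$ and $R^k_*(\{a,b\})$ belong to the pairs of diagrams $(B_n,B_{n-1})$ and $(A_{n-1},A_{n-2})$. For $k\ge2$ they vanish in any given degree once $n$ is large, by Corollary \ref{stability F}, and Theorem \ref{recursion} (2) applies. For $k=0$ we have
\[
R^0_j(b)=\pi_{j-1}\bigl(SO(2n+1)/(SO(2)\times SO(2n-1))\bigr),\qquad R^0_j(\{a,b\})=\pi_{j-1}(\C P^{n-1}).
\]
For $j\ne3$ these vanish once $n$ is large. Theorem \ref{recursion} (2) gives bijectivity for $i\ge5$ and injectivity for $i=4$. Finally, $R^0_4(\emptyset)=\pi_4(Spin(2n+1))=0$.
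\end{proof}

\subsection{Classical groups}

We can now compute the stable groups. For $SU$ and $Spin$ they can also be obtained from \cite{La,GHa}.

\begin{theorem}\label{stable}
Let $K=SU,Sp,Spin$ and $k\ge2$.
\begin{enumerate}
\item For $i\ge k-1$, the map $\theta\colon\pi_iF_k(K)\to\pi_{i+k-1}(K)$ is bijective.
\item For $1\le i\le k-1$, we have $\pi_iF_k(K)\cong\pi_{2i}(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $k$, for the three series at once. The case $k=2$ is Proposition \ref{pairs}. Assume the theorem for $k$. For $i=1$ both groups in (2) are trivial, so fix $i\ge2$.

By Lemmas \ref{last vertex}, \ref{type A} and \ref{type BC}, there are a group $G$ in the series and subgroups $L\subset Z$ of $G$ with a diagram, commutative up to sign,
\[
\begin{array}{ccc}
\pi_i(F_k(Z),F_k(L))&\xrightarrow{\ \cong\ }&\pi_iF_{k+1}(G)\\[2pt]
\big\downarrow{\scriptstyle\Theta}&&\big\downarrow{\scriptstyle\theta}\\[2pt]
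\pi_{i+k}(BZ,BL)&\xrightarrow{\ \cong\ }&\pi_{i+k}(G).
\end{array}
\]
The pair $(Z,L)$ is of type $(A_{ls-1},A_{l-1}\times A_{ls-l-1})$, $(C_n,A_{n-1})$ or $(D_n,A_{n-1})$, respectively. We take all the simple factors so large that the homotopy groups occurring below have their stable values.

Let $i\ge k$. For $j\ge3$, the groups $\pi_j(BZ)$ and $\pi_j(BL)$ are sums over the simple factors. So by Lemma \ref{cross effect} (2) and the induction hypothesis, $\theta$ is bijective on $\pi_i$ and $\pi_{i-1}$ of both $F_k(Z)$ and $F_k(L)$. By the five lemma the left vertical map is bijective. This proves (1) for $k+1$, and also (2) for $k+1$ and $i=k$.

Let $i\le k-1$. The even homotopy groups of $SU$ vanish, so $\pi_iF_k(L)=\pi_{i-1}F_k(L)=0$ by the induction hypothesis. Therefore $\pi_iF_{k+1}(G)\cong\pi_iF_k(Z)\cong\pi_{2i}(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for classical $G$]
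Let $i<c(m,G)$, which includes all $i\le d(G)$. By Theorem \ref{stability}, $\pi_iX_m(G)\cong\pi_iX_m(K)$. By Lemma \ref{cross effect} and Theorem \ref{stable}, this group is given by \eqref{formula} with $K$ in place of $G$. The degrees occurring there are at most $\min\{i+m-1,2i\}$. This is at most $2n-1$, $4n$ and $n-2$ for $SU(n)$, $Sp(n)$ and $Spin(n)$, respectively, and in these degrees $\pi_j(G)\cong\pi_j(K)$.
\end{proof}

\subsection{Exceptional groups}

Let $G$ be exceptional. Then $\pi_j(G)=0$ for all $j\le2d(G)$ other than $j=3$; see \cite{BoS,Mim}. By Proposition \ref{pairs}, $\pi_2F_2(G)\cong\pi_3(G)\cong\Z$ naturally, and $\pi_iF_2(G)=0$ for the other $i\le d(G)$. Thus Theorem \ref{main} for $G$ follows from Lemma \ref{cross effect} and the next statement.

\begin{theorem}\label{exceptional}
If $G$ is exceptional, then $\pi_iF_k(G)=0$ for $k\ge3$ and $i\le d(G)$.
\end{theorem}

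\begin{proof}
The leaves of $\Gamma$ are $0,a$ for $G_2,F_4$, and $0,a,b$ for $E_6,E_7,E_8$. For $E_7$ and $E_8$, let $b$ be the leaf adjacent to the branch point. The pairs of diagrams $(\Gamma-S,\Gamma-S-0)$ are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lllll}
\hline
G&d(G)&S=a&S=b&S=\{a,b\}\\\hline
G_2&2&(A_2,A_1)&&\\
F_4&3&(B_4,B_3)&&\\
E_6&4&(E_6,D_5)&(E_6,D_5)&(D_5,D_4)\\
E_7&5&(E_7,E_6)&(A_7,A_6)&(A_6,A_5)\\
E_8&7&(D_8,D_7)&(A_8,A_7)&(A_7,A_6)\\\hline
\end{array}
\]
Let $k\ge2$. By Theorem \ref{recursion}, the statement for $F_{k+1}(G)$ holds if $F_k$ takes each pair in the row of $G$ to a $d(G)$-connected map. By Lemma \ref{cross effect} (2) we may use the simply-connected groups with these diagrams.

The classical pairs are then the standard inclusions. By Corollary \ref{stability F}, the connectivity is at least $j$ for $(A_j,A_{j-1})$, and at least $j-1$ for $(B_j,B_{j-1})$ and $(D_j,D_{j-1})$. In every row these numbers are at least $d(G)$. This finishes $G_2$, $F_4$ and $E_8$.

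For $E_6$ we use induction on $k$. By the induction hypothesis, or by Proposition \ref{pairs} if $k=2$, the groups $\pi_iF_k(E_6)$ with $i\le4$ vanish unless $i=k=2$. By Corollary \ref{stability F} and Theorem \ref{stable}, so do the groups $\pi_iF_k(Spin(10))$ with $i\le3$, because $\pi_j(Spin)=0$ for $j=4,5,6$. For $i=k=2$ the map between them is $\pi_3(Spin(10))\to\pi_3(E_6)$, which is bijective since the subgroup contains a long root. So $F_k(Spin(10))\to F_k(E_6)$ is $4$-connected, as required.

For $E_7$ we use induction in the same way. The groups $\pi_iF_k(E_7)$ with $i\le5$ and $\pi_iF_k(E_6)$ with $i\le4$ vanish unless $i=k=2$, and $\pi_3(E_6)\to\pi_3(E_7)$ is bijective. So $F_k(E_6)\to F_k(E_7)$ is $5$-connected.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{pi2} and \ref{EM}]
Both sides of the formula in Corollary \ref{pi2} are sums over the simple factors, so it follows from Theorem \ref{main}. For Corollary \ref{EM}, take the product of the second Postnikov section of $X_m(G)$ and the composite $X_m(G)\to G^m\to K(\Z,3)^m$. This map is surjective on all homotopy groups, and by Theorem \ref{main} it is bijective in degrees at most $d(G)$.
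\end{proof}

Theorem \ref{main} covers every $i<\rank G$ apart from $(G,i)=(E_6,5)$ and $(E_7,6)$. We have not proved these two cases, and we do not claim that the bounds $d(G)$ are best possible.

\begin{conjecture}
The formula \eqref{formula} also holds for $(G,i)=(E_6,5)$ and $(E_7,6)$.
\end{conjecture}

\section{Torsion in the stable range}

This section proves Theorem \ref{main torsion}. For a spectrum $E$, let $\underline E_q=\Omega^\infty\Sigma^qE$. We use two results of Wilson \cite[Sections 5 and 6]{Wi}. Put $e_n=2(1+p+\cdots+p^n)$ and $e_{-1}=0$. First, $\underline{BP\langle n\rangle}_q$ has torsion-free $\Z_{(p)}$-homology for $0<q\le e_n$. Second, a simply-connected $p$-local H-space of finite type whose homotopy and homology are torsion-free is a product of spaces $\underline{BP\langle n\rangle}_q$ with $e_{n-1}<q\le e_n$.

\begin{lemma}\label{Wilson}
The homology of $\underline{BP\langle1\rangle}_q$ has no $p$-torsion for $0<q\le2p+2$, and has $p$-torsion for $q=2p+3$.
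\end{lemma}

\begin{proof}
The first statement is Wilson's. If the second failed, then $\underline{BP\langle1\rangle}_{2p+3}$ would have $\underline{BP\langle2\rangle}_{2p+3}$ as a factor. But the homotopy groups of the former have rank at most one, and the latter has a homotopy group of rank two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main torsion}]
By Theorem \ref{stability}, we may replace $G$ by $K=SU,Sp,Spin$. Block sum, together with an isometry $\F^\infty\oplus\F^\infty\cong\F^\infty$, makes $X_m(SU)$, $X_m(Sp)$ and $X_m(SO)$ into H-spaces. So the universal cover $X_m(Spin)$ of the last one is an H-space too. Multiplying the maps $F_{|J|}(K)\to X_J(K)\to X_m(K)$ and using Lemma \ref{cross effect}, we get a weak equivalence
\[
X_m(K)\simeq\prod_{k=1}^mF_k(K)^{\binom mk}.
\]

Localize at $p$. The factor $F_1(K)=K$ has torsion-free homology. The even homotopy groups of $K$ vanish, so for $k\ge2$ Theorem \ref{stable} identifies $F_k(K)$ with the $(k-1)$-connected cover of $\Omega^kBK$. By Bott periodicity and the Adams splitting,
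\[
F_k(SU)\simeq\underline{ku}_k\simeq\prod_{j=0}^{p-2}\underline{BP\langle1\rangle}_{k+2j}.
\]
For odd $p$, each of $BSp$ and $BSpin$ is the product of those Adams factors of $BSU$ whose homotopy groups lie in degrees divisible by $4$. So $F_k(Sp)$ and $F_k(Spin)$ are the product of the factors above with $2k+2j\equiv0\pmod4$.

If $k\le6$, then $k+2j\le2p+2$ for all these $j$, and (1) follows from Lemma \ref{Wilson}. For $k=7$ and $j=p-2$ we get the factor $\underline{BP\langle1\rangle}_{2p+3}$. It occurs for all three series, since $2p+10\equiv0\pmod4$ for odd $p$. This proves (2).
\end{proof}

\section{Negative results}\label{negative}

This section shows that the ranges in Theorem \ref{stability} cannot be improved, which completes the proof of Theorem \ref{main stability}. We use \eqref{Baird}, which is natural for homomorphisms preserving maximal tori. For a classical group, let $x_j\in H^2(G/T)$ and $y^a_j\in H^1(T^m)$, $1\le a\le m$, be the classes given by the $j$-th standard coordinate of $T$.

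\begin{proposition}
For $m\ge2$, the map $X_m(G_n)\to X_m(G_{n+1})$ in Theorem \ref{main stability} is not $(c+1)$-connected.
\end{proposition}

\begin{proof}
By Lemma \ref{basic} it suffices to treat $SU(n)$, $Sp(n)$ and $SO(n)$.

For $SU(n)$, let $k=\min\{m,n+1\}$ and $i=2n+2-k=c+1$. By Corollary \ref{stability F} and Theorem \ref{stable}, the map $\theta\colon\pi_iF_k(SU(n+1))\to\pi_{2n+1}(SU(n+1))\cong\Z$ is bijective. Since $\pi_{2n+1}(SU(n))$ is finite, $\pi_iF_k(SU(n))$ maps to zero. So the stabilization map is not surjective on $\pi_{c+1}$.

For $Sp(n)$, the invariant class $\omega=\sum_{j=1}^{n+1}y_j^1y_j^2$ satisfies $\omega^{n+1}\ne0$ in the cohomology of $X_m(Sp(n+1))$. The class $\omega^{n+1}$ has degree $c+1$ and restricts to zero on $X_m(Sp(n))$.

For $SO(n)$, let $q=\lceil n/2\rceil$ and $k=\min\{m,q\}$, so that $c=n-k$. Let $t_1,\ldots,t_m$ be exterior variables of degree one, and let $\epsilon$ be the coefficient of $t_1\cdots t_k$ in
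\begin{equation}\label{Euler}
\prod_{j=1}^q\Bigl(x_j+\sum_{a=1}^my^a_jt_a\Bigr).
\end{equation}
It is invariant under the Weyl group of $SO(2q)$, so $\epsilon\in H^{2q-k}(X_m(SO(2q));\Q)$. The coefficient of $y^1_1\cdots y^k_k$ in $\epsilon$ is $\pm x_{k+1}\cdots x_q$. This divides $x_2\cdots x_q$, whose restriction to $U(q)/T$ is $\pm x_1^{q-1}\ne0$. Hence $\epsilon\ne0$. Conjugation by the reflection in the last coordinate is an automorphism $\tau$ of $SO(2q)$ with $\tau^*\epsilon=-\epsilon$. If $2q=n+1$, then $\tau$ is the identity on $SO(n)$, so $\epsilon$ is a class of degree $c+1$ that restricts to zero. If $2q=n$, then $\tau$ extends to an inner automorphism of $SO(n+1)$, so $\epsilon$ is a class of degree $c$ that does not extend to $X_m(SO(n+1))$. In both cases the map is not $(c+1)$-connected.
\end{proof}

\begin{remark}\label{odd orthogonal}
By \eqref{Baird}, the map $X_m(SO(2n+1))\to X_m(SO(2n+3))$ behaves in rational cohomology like the map for $Sp(n)$, so its relative rational homology vanishes through degree $2n+1$; see also \cite{KT1}. This fails at the prime $2$. Let $q=n+1$ and $k=\min\{m,q\}$. Consider the Stiefel--Whitney class $w_{2q}$ of the tautological bundle over $X_m(SO(2q+1))\times B\Z^m$, and take its coefficient of $t_1\cdots t_k\in H^k(B\Z^m;\Z/2)$. The pullback of $w_{2q}$ to $SO(2q+1)/T\times T^m\times B\Z^m$ is the reduction of \eqref{Euler}, so this coefficient is non-zero by the argument above. It vanishes on $X_m(SO(2n+1))$, where the bundle is stably of rank $2q-1$. Hence the relative mod $2$ homology is non-zero in degree $2n+2-k$, which equals $n+1$ when $m>n$.
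\end{remark}

\end{document}
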